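\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\II}{\mathcal I}

\begin{document}
\begin{center}
{\LARGE\bfseries Scalene Yang-Baxter triples realize all\\[3pt]
finite-range and matrix product conserved charges\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Scalene Yang-Baxter triples are known to realize the nearest-neighbour
Hamiltonians that conserve a uniform or staggered sum of a one-site operator.
We extend this to charges of any finite range and to arbitrary matrix product
operators. For a $(k+1)$-site density summed with any lattice momentum on a ring
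of length $L\geq2k+3$, conservation is equivalent to the scalene equation for
three explicit invertible matrices. Here the Hamiltonian may vary from bond to
bond. For an arbitrary matrix product operator, we construct one
finite-dimensional tensor that serves all homogeneous Hamiltonians. Conservation
at all large lengths is then equivalent to the scalene equation together with a
finite linear condition on the closing bond. The main step is a proof that the
local telescoping relation is necessary without any injectivity assumption,
which was previously known for injective and block-injective tensors. Our regular
member contains a nilpotent matrix, and for some charges the intertwiner is
singular. We show that neither feature can be avoided in general.
\end{abstract}

\section{Introduction}
\label{sec:intro}
A conserved charge of a spin chain is a global operator, whereas the Hamiltonian
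is specified bond by bond. To find all interactions compatible with a charge,
one needs a local equation that is necessary as well as sufficient for
conservation. The Yang-Baxter equation gives a sufficient one, but it produces a
whole tower of commuting charges~\cite{Faddeev}. Most Hamiltonians with a
symmetry have no such tower.

We treat two classes of charges, with local Hilbert space $\HH=\mathbb C^d$. The
first consists of \emph{finite-range charges} on a ring of fixed length $L$,
\begin{equation}
 H=\sum_{j=1}^L h_j,\qquad Q=\sum_{j=1}^L z^jq_j,\qquad z^L=1 .
 \label{eq:finite}
\end{equation}
Here $h_j$ is an arbitrary operator on the bond $(j,j+1)$, and $q_j$ is the copy
of a fixed operator $q$ on the sites $j-k,\dots,j$. The second consists of
\emph{matrix product charges} of homogeneous chains,
\begin{equation}
 H_L=\sum_{j=1}^{L-1}h_{j,j+1}+m_{L,1},\qquad
 Q_L=\tr_b\bigl(X_bM_{bL}\cdots M_{b1}\bigr).
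 \label{eq:mpo}
\end{equation}
The tensor $M\in\End(\mathbb C^\chi\otimes\HH)$, the boundary matrix $X$ and the
two-site operators $h,m$ are arbitrary and independent of $L$. The choice $m=h$
gives a periodic chain, and other choices give open or twisted chains. This
class contains finite-range charges, their polynomially or exponentially
modulated versions, product symmetries, and all sums and products of these.
Hermiticity is not assumed anywhere.

The local equation we use is the scalene Yang-Baxter equation
\begin{equation}
 A_{12}B_{13}C_{23}=C_{23}B_{13}A_{12}
 \label{eq:scalene}
\end{equation}
for three different operators, studied by Hietarinta and Viallet~\cite{HV}.
Padmanabhan, Maity, Sinha and Korepin~\cite{PMSK} proved that it realizes every
conserved pair \eqref{eq:finite} with $k=0$ and $z=\pm1$, for $L\geq3$. The
Hamiltonian comes from the monodromy of a regular member and the charge from the
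monodromy of another member. They left open the case of a singular product
symmetry, and the necessity of their local condition for product symmetries.

We obtain a scalene realization for both classes in full. For
\eqref{eq:finite} the triple is explicit and invertible for all $k$ and $z$.
For \eqref{eq:mpo} we replace $M$ by a tensor $C$ that generates the same charge
and does not depend on the Hamiltonian. Every Hamiltonian conserving the charge
then completes $C$ to a scalene triple. We also settle the two questions on
product symmetries.

The second result rests on a local telescoping relation, which goes back to
Sutherland~\cite{Sutherland} and underlies the matrix ansatz for exclusion
processes~\cite{DEHP}. Its necessity is the difficult direction. Krebs and
Sandow~\cite{KS} proved it for open chains using an infinite-dimensional
auxiliary space. Garre Rubio, Moln\'ar, Schuch and Verstraete~\cite{GMSV} proved
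it in finite dimension for injective tensors, and Wang, Gotta and
Moudgalya~\cite{WGM} extended the local characterization to block-injective
tensors. The tensor of an additive charge is of neither kind, since it is
triangular and needs a boundary matrix; see~\cite{FAPC} for the structure of
such tensors. Theorem~\ref{thm:mpo} proves necessity in finite dimension for
every tensor and every boundary matrix. It applies to matrix product eigenstates
as well.

Section~\ref{sec:local} constructs the triples and their monodromies.
Section~\ref{sec:global} derives the local relations from global conservation
and states the main result, Theorem~\ref{thm:main}. Examples follow in
Section~\ref{sec:examples}. Sections~\ref{sec:discussion} and~\ref{sec:outlook}
discuss the scope of the results and the remaining questions.
Appendix~\ref{app} treats invertibility and product symmetries.

\section{Local conservation laws and scalene realizations}
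\label{sec:local}
Let $W$ be a finite-dimensional auxiliary space with label $b$. For
$C,D\in\End(W\otimes\HH)$ write $C_j=C_{bj}$ and $D_j=D_{bj}$. The local
conservation law for a matrix product charge is
\begin{equation}
 [h_{12},C_2C_1]=D_2C_1-C_2D_1 .
 \label{eq:local}
\end{equation}
For a finite-range charge, take $L\geq k+2$ and define the operator
\begin{equation}
 g_j=z^{j+1}[h_{j-k},q_{j+1}]+z^j\sum_{i=j-k}^{j}[h_i,q_j]
 \label{eq:g}
\end{equation}
on the sites $j-k,\dots,j+1$. Each overlapping pair $h_i,q_l$ occurs in exactly
one $g_j$, so $[H,Q]=\sum_jg_j$. The charge is therefore conserved if there are
operators $J_j$ on the sites $j-k,\dots,j$, periodic in $j$, with
\begin{equation}
 g_j=J_{j+1}-J_j\quad\text{for all }j.
 \label{eq:continuity}
\end{equation}

We now turn these laws into scalene equations. The auxiliary space $a$ of the
Hamiltonian is $\HH\otimes\mathbb C^2$, and $\epsilon=E_{12}$ acts on its second
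factor, so that $\epsilon^2=0$. With $P$ the permutation, put
\begin{equation}
 B_{aj}(u)=P_{aj}(I+u\epsilon h_{aj}),\qquad
 A_{ba}(u)=C_{ba}+u\epsilon D_{ba}.
 \label{eq:AB}
\end{equation}
Here $P,h,C,D$ act on the factor $\HH$ of $a$. The member $B$ is invertible and
regular, $B(0)=P$. The intertwiner $A$ is invertible exactly when $C$ is. We
write the scalene equation as
\begin{equation}
 A_{ba}C_{bj}B_{aj}=B_{aj}C_{bj}A_{ba},
 \label{eq:triple}
\end{equation}
which is \eqref{eq:scalene} for the ordered triple $(A,C,B)$. If $A$ is
invertible, then $(A^{-1},B,C)$ is a triple with the regular member in the
middle, as in~\cite{PMSK}. From now on $u\neq0$ is arbitrary.

\begin{theorem}[Scalene realization of the telescoping relation]
\label{thm:first}
Let $A,B$ be given by \eqref{eq:AB}, and let $A',B'$ be given by the same
formulas with $D',h'$ in place of $D,h$. Then
$A'_{ba}C_{bj}B_{aj}=B'_{aj}C_{bj}A_{ba}$ if and only if
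\begin{equation}
 h'_{12}C_2C_1-C_2C_1h_{12}=D'_2C_1-C_2D_1 .
 \label{eq:primed}
\end{equation}
In particular, \eqref{eq:triple} is equivalent to \eqref{eq:local}.
\end{theorem}

\begin{proof}
Multiply the equation on the left by $P_{aj}$. Rename the factor $\HH$ of $a$ as
$1$ and the site $j$ as $2$. The difference of the two sides becomes
\begin{align*}
 &(C_2+u\epsilon D'_2)\,C_1\,(I+u\epsilon h_{12})
 -(I+u\epsilon h'_{12})\,C_2\,(C_1+u\epsilon D_1)\\
 &\qquad=u\epsilon\bigl(D'_2C_1-C_2D_1-h'_{12}C_2C_1+C_2C_1h_{12}\bigr).
\end{align*}
The nonzero matrix $\epsilon$ acts on a separate factor, so this vanishes
exactly when \eqref{eq:primed} holds.
\end{proof}

For a finite-range charge take $W=\HH^{\otimes k}\otimes\mathbb C^2$, and label
the copies of $\HH$ by $b_1,\dots,b_k$. On the last factor let $s=E_{12}$ and
$r=\operatorname{diag}(1,z)$, so that $s^2=0$ and $r^{-1}sr=zs$. Define
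\begin{equation}
 \Pi_j=P_{b_1j}\cdots P_{b_kj},\qquad
 C_{bj}=\Pi_j\,(I+s\,q_{b_1\dots b_kj})\,r .
 \label{eq:C}
\end{equation}
The map $O\mapsto\Pi_j^{-1}O\Pi_j$ moves operators along the cycle
$b_1\to\dots\to b_k\to j\to b_1$. Given operators $J_j$, put
\begin{equation}
 K_j=-\sum_{i=j-k}^{j-1}h_i+z^{1-j}sJ_j,\qquad D^{(j)}=CK_j .
 \label{eq:K}
\end{equation}
We read $K_j$ as an operator on $W\otimes\HH$ by placing the sites
$j-k,\dots,j-1$ in $b_1,\dots,b_k$. Let $A^{(j)},B^{(j)}$ be the operators
\eqref{eq:AB} built from $D^{(j)}$ and $h_j$. To collect them into single
matrices, add to $a$ a position register $\mathbb C^L$ and set
\begin{equation}
 \mathbf A=\sum_{j\in\mathbb Z_L}|j-k\rangle\langle j|\otimes A^{(j)},\qquad
 \mathbf B=\sum_{j\in\mathbb Z_L}|j+1\rangle\langle j|\otimes B^{(j)} .
 \label{eq:register}
\end{equation}

\begin{theorem}[Scalene realization of the continuity equation]
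\label{thm:second}
The operators $\mathbf A,C,\mathbf B$ are invertible. They satisfy
\eqref{eq:triple} if and only if \eqref{eq:continuity} holds.
\end{theorem}

\begin{proof}
Each factor in \eqref{eq:C} is invertible, which gives the first claim.
Comparing register entries, \eqref{eq:triple} says that
$A^{(j+1)}CB^{(j)}=B^{(j-k)}CA^{(j)}$ for every $j$. By
Theorem~\ref{thm:first}, this is \eqref{eq:primed} with $h=h_j$, $h'=h_{j-k}$,
$D=D^{(j)}$ and $D'=D^{(j+1)}$.

Identify the factors $b_1,\dots,b_k,1,2$ with the sites $j-k,\dots,j+1$, and put
$\sigma=z^{1-j}s$. Moving $r$ and the permutations to the left gives
\[
 C_1=r\,\Pi_1(I+z^j\sigma q_j),\qquad
 C_2C_1=r^2\,\Pi_2\Pi_1(I+\sigma R),\qquad R=z^jq_j+z^{j+1}q_{j+1}.
\]
Multiply \eqref{eq:primed} on the left by $(C_2C_1)^{-1}$. Conjugation by
$\Pi_2\Pi_1$ moves $h'_{12}$ to the bond $(j-k,j-k+1)$, so the left side becomes
\[
 h_{j-k}-h_j+\sigma[h_{j-k},R].
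\]
The right side becomes $C_1^{-1}(K_{j+1})_{b2}C_1-K_j$, which equals
\[
 -\sum_{i=j-k+1}^{j}h_i
 +\sigma\Bigl(J_{j+1}-z^j\sum_{i=j-k+1}^{j}[h_i,q_j]\Bigr)
 +\sum_{i=j-k}^{j-1}h_i-\sigma J_j .
\]
The terms without $\sigma$ agree identically. By \eqref{eq:g}, the coefficients
of $\sigma$ agree exactly when $g_j=J_{j+1}-J_j$.
\end{proof}

Suppose that the $h_j$ are translates of one density and the $z^{-j}J_j$ are
translates of one operator. Then $A^{(j)}$ and $B^{(j)}$ do not depend on $j$,
and the register can be omitted. For $k=0$ and $z=\pm1$, the operator
\eqref{eq:C} is the charge-carrying member of~\cite{PMSK}.

\subsection*{Monodromy matrices and global conservation}
Put $T^{(B)}=B_{aL}\cdots B_{a1}$ and $T^{(C)}=C_{bL}\cdots C_{b1}$. Applying
\eqref{eq:triple} site by site gives
\[
 A_{ba}T^{(C)}T^{(B)}=T^{(B)}T^{(C)}A_{ba}.
\]
Let $U=\tr_{\HH}(P_{aL}\cdots P_{a1})$ be the one-site shift. Since
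$\epsilon^2=0$, at most one density survives in $T^{(B)}$. A density inserted at
a site $j\geq2$ passes through the permutations to its right and lands on the
bond $(j-1,j)$. Cyclicity of the trace gives the same result for $j=1$. Hence
\[
 \tr_{\HH}T^{(B)}=U(I+u\epsilon H),
\]
where $H$ is the periodic Hamiltonian. For bond-dependent densities, the same
formula holds for the register entry $\langle0|T^{(\mathbf B)}|0\rangle$.

The same argument applies to \eqref{eq:C}. Moving all $r$'s to the left
multiplies the insertion at site $j$ by $z^j$, and $r^L=I$. Therefore
\[
 \tr_{\HH^{\otimes k}}T^{(C)}=U^k(I+sQ).
\]
The two monodromies thus contain the Hamiltonian and the charge as the
coefficients of $u\epsilon$ and $s$.

Now let $Q_L=\tr_b(YT^{(C)})$, where $C$ is any tensor satisfying
\eqref{eq:local}, and let $L\geq3$. The bulk terms telescope,
\[
 \Bigl[\sum_{j=1}^{L-1}h_{j,j+1},T^{(C)}\Bigr]
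 =D_LC_{L-1}\cdots C_1-C_L\cdots C_2D_1 .
\]
Adding the closing bond and using cyclicity in $b$, we obtain
\begin{equation}
 [H_L,Q_L]=\tr_b\bigl(\Sigma\,C_{L-1}\cdots C_2\bigr),\qquad
 \Sigma=[m_{L,1},C_1YC_L]+C_1YD_L-D_1YC_L .
 \label{eq:seam}
\end{equation}
Regard $C$ as a $d\times d$ array of matrices on $W$, and let $\mathcal N$ be
the span of all products of at least $\dim W$ of these matrices. The charge is
conserved for $L\geq\dim W+2$ if
\begin{equation}
 \tr_b(\Sigma\,c)=0\quad\text{for all }c\in\mathcal N .
 \label{eq:closing}
\end{equation}
We call this the \emph{closing condition}. It is a finite linear system in
$h,m,D$ that does not involve $L$. It holds automatically for $Y=I$ and $m=h$,
because then $\Sigma=0$. In general it is needed to distinguish charges from
ladder operators. For example, $C=I+sS^+$, $h_{12}=S_1^z$ and $D=CE_{11}$ satisfy
\eqref{eq:local}, although $\sum_jS_j^+$ does not commute with $\sum_jS_j^z$.

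\paragraph{Related constructions:}
Reading \eqref{eq:local} as the first order of an intertwining relation is
classical, and it is the heuristic argument given in~\cite{GMSV}. We make that
first order exact by using, for the Hamiltonian, the nilpotent device
that~\cite{PMSK} uses for the charge. Auxiliary spaces that store several sites
come from the medium-range Lax operators of Gombor and Pozsgay~\cite{GP}; see
also~\cite{SdL}. In integrable chains, Pozsgay derived generalized currents from
the $R$-matrix~\cite{Pozsgay}. Formula \eqref{eq:K} goes in the opposite
direction and needs no integrability.

\paragraph{Comparison with the Reshetikhin condition:}
The nilpotent factor cannot be replaced by a number. Consider an ordinary regular
family $P(I+uh+u^2h'+\cdots)$ with transfer matrix $\tau(u)$. The coefficient of
$u^2$ in $U^{-1}\tau(u)$ is
\[
 \tfrac12H^2+\tfrac12\sum_j[h_{j+1},h_j]+\sum_j\bigl(h'_j-\tfrac12h_j^2\bigr).
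\]
So $[\tau(u),H]=0$ requires a conserved charge of Reshetikhin type, whose
three-site part is that of $\sum_j[h_{j+1},h_j]$. Shiraishi~\cite{Shiraishi}
proved that the periodic spin-$\frac12$ XYZ chain with $J_xJ_yJ_z\neq0$,
$J_x\neq J_y$ and a nonzero field along $z$ has no conserved charge of range
between $3$ and $L/2$. For this chain the three-site part above is nonzero. Hence
no ordinary regular family generating $H$ has a transfer matrix that conserves
even the energy. The triples \eqref{eq:AB} impose no such constraint.

\section{From global symmetry to local relations}
\label{sec:global}
We now prove the converse statements. For finite-range charges, the existence of
a local current is a standard consequence of the linear independence of operator
strings. We include the proof to obtain the precise support and length.

\begin{theorem}[Necessity for finite-range charges]
\label{thm:current}
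Let $H,Q$ be as in \eqref{eq:finite}, with $L\geq2k+3$. If $[H,Q]=0$, then
\eqref{eq:continuity} has a solution. If the $h_j$ are translates of one
density, the $z^{-j}J_j$ can be chosen to be translates of one operator.
\end{theorem}

\begin{proof}
Expand in products of a one-site basis consisting of $I$ and traceless
operators. The identity does not occur, since each $g_j$ is traceless. Fix
another basis product $S$, and consider the windows $[j-k,j+1]$ that contain its
support. The complement of such a window is an arc of $L-k-2$ sites lying in a
gap of the support. Two gaps of this size would require $L\geq2(L-k-2)+2$, which
is false. So these windows, if there are any, have consecutive indices
$j_1\leq j\leq j_2$.

Let $c_j$ be the coefficient of $S$ in $g_j$. It vanishes outside this interval,
and $\sum_jc_j=0$ because $[H,Q]=0$. Give $S$ the coefficient
$c_{j_1}+\dots+c_{j-1}$ in $J_j$ for $j_1<j\leq j_2$, and zero otherwise. For
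these $j$ the support of $S$ lies in two consecutive windows, whose intersection
is $[j-k,j]$. Summing over $S$ proves \eqref{eq:continuity}. The construction is
linear and commutes with translations, which gives the last claim.
\end{proof}

For matrix product charges there is no such basis argument. We use instead the
language of rational series~\cite{BR}. Call the elements of
$\mathcal E=\End(\HH)^*$ \emph{letters}, and let
$\mathcal F=\bigoplus_{L\geq0}\mathcal E^{\otimes L}$ be the free algebra on
them. A \emph{word} $\alpha=x_L\cdots x_1$ has length $|\alpha|=L$. It is the
functional on $L$-site operators that applies $x_j$ at site $j$.

A tensor $M$ is the same thing as a linear map
$x\mapsto M^x=(\mathrm{id}\otimes x)(M)$. This map extends to a unital
homomorphism $p\mapsto M^p$ on $\mathcal F$. The charge \eqref{eq:mpo} is encoded
in the functional
\[
 \psi(p)=\tr(XM^p),\qquad \psi(\alpha)=\alpha(Q_{|\alpha|}).
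\]
Let $\MM$ be the span of all $M^\alpha$, and let $\MM_+$ be the span of those
with $|\alpha|\geq1$.

\begin{lemma}[Long words]
\label{lem:long}
Let $e$ be an idempotent of maximal rank in $\MM_+$, and put
$n=\chi-\operatorname{rank}e$. For every $N\geq n$, the matrices $M^\gamma$ with
$|\gamma|\geq N$ span the ideal $\MM e\MM$. If $M$ is invertible, then $n=0$ and
$M^{-1}\in\MM\otimes\End(\HH)$.
\end{lemma}

\begin{proof}
Put $f=I-e$, and consider the subalgebra $f\MM_+f$ of $\MM_+$. If one of its
elements were not nilpotent, a polynomial in that element without constant term
would be an idempotent $e'\neq0$ with $ee'=e'e=0$. Then $e+e'$ would contradict
maximality. An algebra of nilpotent matrices is strictly triangular in some
basis (Levitzki's theorem). This one acts on the $n$-dimensional image of $f$,
so any product of $n$ of its elements vanishes.

Since $M^x\equiv fM^xf$ modulo $\MM e\MM$, every word of length at least $n$ maps
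into $\MM e\MM$. This also holds for $n=0$, where the ideal is all of $\MM$.
Conversely, $e=e^{N+1}$ is a combination of images of words longer than $N$.

If $M$ is invertible, then $M^{-1}=\pi(M)$ for a polynomial $\pi$. Thus
$I=M\pi(M)$ lies in $\MM_+\otimes\End(\HH)$, and so $I\in\MM_+$.
\end{proof}

\begin{theorem}[Necessity for all matrix product charges]
\label{thm:mpo}
Let $M$ and $X$ be arbitrary, and let $n\leq\chi$ be as in
Lemma~\ref{lem:long}. There are a space $W$ with
\[
 \dim W\leq(1+d^2)^n\chi^2,
\]
a tensor $C\in\End(W\otimes\HH)$ and a matrix $Y\in\End(W)$, all independent of
the Hamiltonian, with the following properties.
\begin{enumerate}
\item[(i)] $Q_L=\tr_b(YC_L\cdots C_1)$ for every length $L\geq n$.
\item[(ii)] If $h,m$ are such that $[H_L,Q_L]=0$ for all sufficiently large $L$,
then \eqref{eq:local} has a solution $D$.
\item[(iii)] If $M$ is invertible, so is $C$.
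\end{enumerate}
\end{theorem}

\begin{proof}
Let $h,m$ be as in (ii). Let $\theta$ be the transpose of $[h_{12},\,\cdot\,]$,
acting on words of length two. Then \eqref{eq:local} reads
\begin{equation}
 C^{\theta(xy)}=D^xC^y-C^xD^y\qquad(x,y\in\mathcal E).
 \label{eq:letters}
\end{equation}
Define $\Delta:\mathcal F\to\mathcal F$ by applying $\theta$ to each adjacent
pair of letters in a word and summing. Let $\Theta$ be the transpose of
$[m_{L,1},\,\cdot\,]$, which changes only the first and last letters.
Conservation says that, for some $L_0$,
\begin{equation}
 \psi(\Delta\alpha)+\psi(\Theta\alpha)=0\qquad\text{whenever }|\alpha|\geq L_0 .
 \label{eq:conserved}
\end{equation}

\emph{Step 1: an ideal compatible with the Hamiltonian.} Put
\[
 \II=\{p\in\mathcal F:\ \tr(XM^\alpha M^pc)=0
 \text{ for all words }\alpha\text{ and all }c\in\MM e\MM\}.
\]
This is a two-sided ideal containing the kernel of $p\mapsto M^p$. Hence
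$\mathcal A=\mathcal F/\II$ is a quotient of $\MM$, and
$\dim\mathcal A\leq\chi^2$. Fix $N\geq\max(n,L_0)$. By Lemma~\ref{lem:long},
$p\in\II$ if and only if $\psi(\alpha p\gamma)=0$ for all words $\alpha,\gamma$
with $|\gamma|\geq N$. We claim that
\begin{equation}
 p\in\II\quad\Longrightarrow\quad\Delta(xpy)\in\II
 \qquad(x,y\in\mathcal E).
 \label{eq:stable}
\end{equation}
For such $\alpha,\gamma$, sorting the bonds into three groups gives
\[
 \Delta(\alpha xpy\gamma)=\Delta(\alpha x)\,py\gamma
 +\alpha\,\Delta(xpy)\,\gamma+\alpha xp\,\Delta(y\gamma).
\]
The first and third terms are combinations of elements $\alpha'p\gamma'$ with
$|\gamma'|>N$. So is $\Theta(\alpha xpy\gamma)$, since $x$ and $y$ keep $p$ away
from both ends. The functional $\psi$ vanishes on all of these. Applying
\eqref{eq:conserved} to each homogeneous component of $\alpha xpy\gamma$ and
summing gives $\psi(\alpha\,\Delta(xpy)\,\gamma)=0$. This proves
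\eqref{eq:stable}.

\emph{Step 2: a solution of the local relation.} Choose $\hat e\in\mathcal F$
without constant term such that $M^{\hat e}=e$. Write $[p]$ for the class of $p$
in $\mathcal A$. Then $[\hat e]$ is idempotent. On $\bar W=\mathcal A[\hat e]$
define
\begin{equation}
 \bar C^x[p]=[xp],\qquad \bar D^x[p]=[\Delta(xp\hat e)\,\hat e].
 \label{eq:base}
\end{equation}
To see that $\bar D^x$ is well defined, write $\hat e=\sum_yp_yy$, with $y$
running over a basis of $\mathcal E$. If $p\in\II$, then $pp_y\in\II$, and
$\Delta(xp\hat e)=\sum_y\Delta(x\,pp_y\,y)\in\II$ by \eqref{eq:stable}.

Next, $\Delta(xyp\hat e)=\theta(xy)p\hat e+x\Delta(yp\hat e)$. For
$[p]\in\bar W$ we have $[p\hat e]=[p]$, and therefore
\[
 (\bar D^x\bar C^y-\bar C^x\bar D^y)[p]=[\theta(xy)p\hat e\hat e]
 =\bar C^{\theta(xy)}[p].
\]
So $(\bar C,\bar D)$ solves \eqref{eq:letters}.

\emph{Step 3: adding a letter.} When $n>0$, the tensor $\bar C$ may miss terms
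of $Q_L$ near the end of the chain. We restore them by an extension that
preserves \eqref{eq:letters}. Given a solution $(C,D)$ on a space $W$, put
$\widetilde W=W\oplus\operatorname{Hom}(\mathcal E,W)$. For
$\phi\in\operatorname{Hom}(\mathcal E,W)$ let
$\langle xy,\phi\rangle=C^x\phi(y)$, extended linearly to
$\mathcal E^{\otimes2}$. Define
\begin{align*}
 \widetilde C^x(\xi,\phi)&=\bigl(C^x\xi+\phi(x),\,0\bigr),\\
 \widetilde D^y(\xi,\phi)&=\bigl(D^y\xi,\ \ x\mapsto
 D^x\phi(y)-\langle\theta(xy),\phi\rangle\bigr).
\end{align*}
On vectors $(\xi,0)$, relation \eqref{eq:letters} is inherited from $W$. On
vectors $(0,\phi)$ we find
\begin{align*}
 \widetilde D^x\widetilde C^y(0,\phi)&=\bigl(D^x\phi(y),0\bigr),\\
 \widetilde C^x\widetilde D^y(0,\phi)
 &=\bigl(D^x\phi(y)-\langle\theta(xy),\phi\rangle,0\bigr).
\end{align*}
The difference is
$(\langle\theta(xy),\phi\rangle,0)=\widetilde C^{\theta(xy)}(0,\phi)$. Thus
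$(\widetilde C,\widetilde D)$ solves \eqref{eq:letters}. The dimension has grown
by the factor $1+d^2$, and $\widetilde C$ does not involve $h$.

Given matrices $Y_y\in\End(W)$ depending linearly on the letter $y$, put
$\widetilde Y(\xi,\phi)=(0,\,y\mapsto Y_y\xi)$. Then
$\widetilde C^{\alpha y}\widetilde Y(\xi,\phi)=(C^\alpha Y_y\xi,0)$, so
\begin{equation}
 \tr(\widetilde Y\widetilde C^{\alpha y})=\tr(Y_yC^\alpha)
 \quad\text{for every word }\alpha .
 \label{eq:append}
\end{equation}

\emph{Step 4: recovering the charge.} Let $C_{(i)}$ be the result of applying
Step~3 to $\bar C$ a total of $i$ times, for $0\leq i\leq n$. We show by
induction that for every word $\gamma$ of length $n-i$ there is a matrix
$Y_\gamma$ with
\begin{equation}
 \psi(\alpha\gamma)=\tr\bigl(Y_\gamma C_{(i)}^\alpha\bigr)
 \qquad\text{whenever }|\alpha|\geq i .
 \label{eq:induction}
\end{equation}
For $i=0$, suppose that $\bar C^p=0$. Then $p\beta\hat e\in\II$ for every word
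$\beta$, and hence $\psi(p\beta\hat e\,\hat e\beta')=0$ for all words
$\beta,\beta'$. Since $M^\gamma\in\MM e\MM$, it follows that $\psi(p\gamma)=0$.
The functional $p\mapsto\psi(p\gamma)$ therefore factors through
$p\mapsto\bar C^p$. Every linear functional on a space of matrices has the form
$\tr(Y\,\cdot\,)$, which gives \eqref{eq:induction}.

For the inductive step, let $|\gamma|=n-i-1$. Apply \eqref{eq:append} with
$Y_y=Y_{y\gamma}$ for $y$ in a basis of $\mathcal E$.

Finally take $C=C_{(n)}$, and let $Y$ be the matrix belonging to the empty word.
Neither depends on $h$ or $m$. Equation \eqref{eq:induction} gives (i), and Steps
2 and 3 give (ii) and the dimension bound. If $M$ is invertible, then $n=0$ and
$C=\bar C$ is the image of $M$ under a unital homomorphism defined on
$\MM\otimes\End(\HH)$. That algebra contains $M^{-1}$, which proves (iii).
\end{proof}

The algebra $\mathcal A$ is a variant of the syntactic algebra of a rational
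series~\cite{BR}. The formula for $\bar D$ is modelled on the Fock
representation of Krebs and Sandow~\cite{KS}. The new ingredients are the descent
to a finite-dimensional space, through \eqref{eq:stable} and the idempotent
$\hat e$, and the extension in Step~3.

The proof uses no property of $\theta$ and $\Theta$ beyond linearity, so it
applies to states. Let $\Psi_L$ be any matrix product state with a boundary
matrix, and suppose that $H_L\Psi_L=(\varepsilon L+c)\Psi_L$ for all large $L$.
Take $\mathcal E=\HH^*$, and let $\theta,\Theta$ be the transposes of
$h-\varepsilon$ and $m-\varepsilon-c$. Then, for $L\geq n$, the state has a
representation of bond dimension at most $(1+d)^n\chi^2$ in which
\[
 (h_{12}-\varepsilon)C_2C_1=D_2C_1-C_2D_1 .
\]

Combining the two sections gives the main result.

\begin{theorem}[Scalene realization of conserved charges]
\label{thm:main}
\leavevmode
\begin{enumerate}
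\item[(a)] Let $H,Q$ be as in \eqref{eq:finite}, with $L\geq2k+3$. Then
$[H,Q]=0$ if and only if the invertible operators $(\mathbf A,C,\mathbf B)$ of
\eqref{eq:C}--\eqref{eq:register} form a scalene triple for some choice of the
$J_j$. For a homogeneous density the register can be omitted, and the auxiliary
dimensions are $2d$ and $2d^k$.
\item[(b)] Let $H_L,Q_L$ be as in \eqref{eq:mpo}, and let $C,Y$ be given by
Theorem~\ref{thm:mpo}. Then $[H_L,Q_L]=0$ for all sufficiently large $L$ if and
only if there is a $D$ for which $(A,C,B)$ is a scalene triple and the closing
condition \eqref{eq:closing} holds. If $M$ is invertible, all three members are
invertible.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) follows from Theorems~\ref{thm:second} and~\ref{thm:current}. In (b),
sufficiency follows from Theorem~\ref{thm:first} and \eqref{eq:seam}. For
necessity, Theorems~\ref{thm:mpo} and~\ref{thm:first} supply the triple. By
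\eqref{eq:seam}, $\tr_b(\Sigma C^\gamma)=0$ for all sufficiently long words
$\gamma$. These $C^\gamma$ span $\mathcal N$, by Lemma~\ref{lem:long} applied to
$C$.
\end{proof}

Part (b) also covers charges conserved only for large $L\equiv\ell\pmod p$.
Replace $M$ by $M\otimes S$, with $S$ the cyclic shift on $\mathbb C^p$, and $X$
by $X\otimes|0\rangle\langle\ell|$. This sets $Q_L=0$ at the other lengths.
Hamiltonians of longer range, or with periodically varying couplings, reduce to
\eqref{eq:mpo} by grouping sites, for lengths divisible by the block size.

\section{Examples}
\label{sec:examples}
For $k=1$ and a homogeneous density, write $J_j=z^jJ_{j-1,j}$. The triple is
\begin{equation}
 B=P(I+u\epsilon h),\qquad C=P(I+sq)\,r,\qquad
 A=C\bigl(I+u\epsilon(-h+zsJ)\bigr).
 \label{eq:k1}
\end{equation}

\subsection*{Spin-$\frac12$}
For the transverse-field Ising chain, take
\[
 h=\sigma^x\otimes\sigma^x+\lambda\,\sigma^z\otimes I,\qquad
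 q=\sigma^x\otimes\sigma^y-\sigma^y\otimes\sigma^x,\qquad z=1 .
\]
The three-site terms $\mp2i\sigma^x_{j-1}\sigma^z_j\sigma^x_{j+1}$ cancel in
\eqref{eq:g}, and the field drops out. This leaves
$g_j=2i(\sigma^z_j-\sigma^z_{j-1})$, so \eqref{eq:k1} is a triple with
$J=2i\sigma^z\otimes I$.

A disordered example is $h_j=\lambda_j\sigma_j^x\sigma_{j+1}^z$ with
$q=\sigma^z\otimes\sigma^x$. Every commutator in \eqref{eq:g} vanishes. Thus
\eqref{eq:register} with $J_j=0$ is a triple for all couplings $\lambda_j$ and
all $z$.

For a charge that is neither local nor block-injective, take
\[
 M=|0\rangle\langle0|+s\,|1\rangle\langle0|,\qquad X=s^\dagger,\qquad
 h=m=i\bigl(|01\rangle\langle10|-|10\rangle\langle01|\bigr).
\]
The operator $Q_L$ maps $|0\cdots0\rangle$ to the $W$ state, a known eigenstate
of this chain~\cite{GMM}. We find
$[h_{12},M_2M_1]=is(|01\rangle-|10\rangle)\langle00|$, which is \eqref{eq:local}
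with $C=M$ and $D=is|1\rangle\langle0|$. All auxiliary entries of $C$ and $D$
commute, so the closing condition with $Y=X$ follows from \eqref{eq:local} on the
bond $(L,1)$.

\subsection*{Spin-1}
The density $h=S^x\otimes S^x+S^y\otimes S^y$ violates the Reshetikhin
condition~\cite{PMSK}. For $q=h$ and $z=1$ we have
$g_j=[h_{j-1},h_j]+[h_j,h_{j-1}]=0$. So \eqref{eq:k1} with $J=0$ realizes the
energy, as it does for every homogeneous density. The magnetization is realized
by $k=0$ and $q=S^z$. The member $B$ is the same in both cases, and direct sums
of the members $A$ and $C$ give one triple carrying both charges. The same
construction combines any finite set of charges, commuting or not.

\section{Discussion}
\label{sec:discussion}
For a given charge, Theorem~\ref{thm:main} fixes one tensor $C$. It describes all
compatible Hamiltonians by linear equations whose size does not grow with the
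chain when the densities are homogeneous. Two comparisons clarify its scope.

\begin{enumerate}
\item The triples of~\cite{PMSK} correspond to $D=0$, where each density commutes
with $C_2C_1$. In that case $\epsilon$ can be dropped and $A$ is independent of
$h$. For general charges $A$ contains the current, and so depends on $h$.
Section~\ref{sec:local} shows why $\epsilon$ is then needed. Appendix~\ref{app}
shows that an invertible intertwiner cannot accommodate a singular product
symmetry, or a two-site charge without a factor such as $U^k$.

\item For injective tensors, the theorem of~\cite{GMSV} gives more than ours: it
keeps the original tensor and assumes conservation at only one sufficiently large
length. Theorem~\ref{thm:mpo} assumes all large lengths and changes the tensor,
and in return it needs no hypothesis on $M$ or $X$. We keep a boundary matrix $Y$
even for periodic chains. This is consistent with the result of Krebs~\cite{Krebs}
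that a zero-energy, zero-momentum state on a ring need not be a trace in the
quadratic algebra \eqref{eq:letters}.
\end{enumerate}

\section{Outlook}
\label{sec:outlook}
Our bound on $\dim W$ is $\chi^2$ when $n=0$, which includes all invertible
tensors, but it is exponential in $n$. We do not know whether a polynomial bound
always holds. We also have no bond-dependent version of Theorem~\ref{thm:mpo}
with an auxiliary dimension independent of $L$.

A further question is when a triple with nilpotent $\epsilon$ extends to one with
an ordinary regular member. For $q=h$ this is closely related to the sufficiency
of the Reshetikhin condition, addressed in~\cite{SSI}. It would be useful to have
a finite criterion for a general pair $h,q$.

\appendix
\section{Invertible intertwiners and product symmetries}
\label{app}
The following theorem applies at the regular point of the triples
of~\cite{PMSK} and of the triples \eqref{eq:AB}.

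\begin{theorem}[Obstruction to an invertible intertwiner]
Let $a=\HH\otimes\mathbb C^t$ and $B_{aj}=P_{aj}$. Suppose that
\eqref{eq:triple} holds with $A$ invertible. Then $\tr_b(YT^{(C)})$ cannot be
equal, for all large $L$, to either of the following:
\begin{enumerate}
\item[(i)] $\prod_jw_j$, where $w\neq0$ is singular;
\item[(ii)] $\sum_jq_{j-1,j}$, where $q$ is not a sum of one-site operators.
\end{enumerate}
\end{theorem}

\begin{proof}
Absorb $\mathbb C^t$ into $b$. This replaces $C$ by $C\otimes I$ and does not
change the set of available operators $\tr_b(YT^{(C)})$. Equation
\eqref{eq:triple} becomes $A_{bj}C_{ba}=C_{bj}A_{ba}$. So
$Z=A_{bj}^{-1}C_{bj}=C_{ba}A_{ba}^{-1}$ acts on $b$ alone, and $C=AZ=ZA$.
The generalized kernel of $Z$ and the sum of its other generalized eigenspaces
are both invariant under $A$ and $C$. On the first, $T^{(C)}$ vanishes for large
$L$. On the second, $C$ is invertible. We may therefore assume that $C$ is
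invertible. By Lemma~\ref{lem:long}, long words then span the whole unital
algebra $\mathcal C$ generated by the $C^x$, and
$C^{-1}\in\mathcal C\otimes\End(\HH)$.

In case (i), choose a covector $o\neq0$ with $ow=0$. Applying $o$ at site $L$ and
long words at the other sites gives $o\,\tr_b(YCc)=0$ for all $c\in\mathcal C$.
For a word $\alpha$, write $C^{-1}C^\alpha=\sum_ic_i\otimes O_i$ with
$c_i\in\mathcal C$. Then
\[
 \tr(YC^\alpha)\,o=\sum_io\,\tr_b(YCc_i)\,O_i=0 .
\]
So the charge vanishes, contradicting $w\neq0$.

In case (ii), choose letters $x,y$ with $x(I)=y(I)=0$ and $(xy)(q)\neq0$. Let
$\nu$ be the normalized trace, and put $\psi(p)=\tr(YC^p)$. For large $N$ we have
$\psi(xy\nu^N)\neq0$. On the other hand, $\psi(x\alpha y\nu^N)=0$ for every
nonempty word $\alpha$, because $x$ and $y$ are then not adjacent. But $I$ is a
linear combination of such $C^\alpha$, which is a contradiction.
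\end{proof}

Singular product symmetries therefore require a singular intertwiner, and
Theorem~\ref{thm:main}(b) provides one. It remains to decide whether the
product-bond condition $[h_j,w_jw_{j+1}]=0$ of~\cite{PMSK} is necessary, up to
terms $t_j-t_{j+1}$ with one-site operators $t_j$.

\begin{theorem}[Product bonds]
Let $L\geq3$ and $G=\prod_jw_j$. If $w$ is invertible and $[H,G]=0$, then $H$ is
a sum of densities commuting with $w_jw_{j+1}$. For singular $w$ this can fail,
even if $H$ is Hermitian and homogeneous.
\end{theorem}

\begin{proof}
As in~\cite{PMSK}, write $H=cI+\sum_jv_j+\sum_j\kappa_{j,j+1}$, where $v_j$ is
traceless and both partial traces of $\kappa_{j,j+1}$ vanish. This decomposition
is unique for $L\geq3$, and conjugation by an invertible $G$ preserves its form.
So $G$ commutes with each $v_j$ and each $\kappa_{j,j+1}$. The densities
$cI/L+\kappa_{j,j+1}+(v_j+v_{j+1})/2$ then have the required property.

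For the counterexample take $w=|0\rangle\langle1|$ and
$h_{12}=\sigma_1^z\sigma_2^x-\sigma_1^x\sigma_2^z$. Since
$h|00\rangle=h|11\rangle=|01\rangle-|10\rangle$, we get
$[h_{12},w_1w_2]=w_1-w_2$. This is \eqref{eq:local} with $C=w$ and $D=I$, so
$[H,G]=0$ on every ring.

Any other density for $H$ has the form $\hat h=h+t\otimes I-I\otimes t'$. If it
commuted with $w_1w_2=|00\rangle\langle11|$, then both
\[
 \langle10|\hat h|00\rangle=\langle1|t|0\rangle-1
 \qquad\text{and}\qquad
 \langle11|\hat h|01\rangle=\langle1|t|0\rangle+1
\]
would vanish, which is impossible.
\end{proof}

\end{document}
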